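# Characterizing the Vertex Links of Well-Centered Tetrahedral Meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tetrahedral mesh is 2-well-centered if its triangles are acute. It is completely well-centered if, in addition, each tetrahedron contains its circumcenter. We ask which triangulated spheres are vertex links in such meshes. We show that a triangulation can be realized with acute face angles at the central vertex if and only if it has one particular graph as a minor, the triaugmented triangular prism. For triangulations without separating triangles, the same condition characterizes the links of 2-well-centered meshes and of completely well-centered meshes. The proof builds the mesh from a hyperbolic polyhedron whose dihedral angles are chosen by a degree argument. The hypothesis on separating triangles cannot be dropped. We also construct small vertex neighborhoods with acute face angles in every dimension.

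## 1. Introduction

A simplex is *$k$-well-centered* when each of its $k$-dimensional faces has its circumcenter in its relative interior. It is *completely well-centered* when this holds for every $k$. Meshes of such simplices have an orthogonal dual mesh with positive measures, which is why they are used in covolume methods [10] and discrete exterior calculus [7].

One way to produce such a mesh is to move the vertices of an existing one [15]. This can succeed only if the connectivity allows it, and the first test is local. In the plane, an interior vertex needs at least five neighbors. In space, the link of an interior vertex is a triangulated sphere, and one must decide which spheres can occur.

VanderZee, Hirani, Guoy, Zharnitsky and Ramos [16] began this study. They proved that a link in a 2-well-centered mesh has at least nine vertices, and they found infinite families of possible and of impossible links. They left the following questions open.

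1. Is there a compact characterization of the links of 2-well-centered meshes, or of completely well-centered meshes?
2. If the face angles at the central vertex can be made acute, can all the triangles be made acute?
3. If a link occurs in a 2-well-centered mesh and in a 3-well-centered mesh, does it occur in a completely well-centered one?
4. What happens in higher dimensions?

The closest later work is by Kim and Walsh [8]. They showed that a triangulation can be drawn on the round sphere with acute geodesic triangles exactly when it is flag and has no chordless 4-cycle. We borrow their idea of reading a triangulation off a right-angled hyperbolic polyhedron. Their theorem does not concern circumcenters of tetrahedra. It also excludes every link with a vertex of degree four, such as the link in the body-centered cubic mesh. A triangulation with a chordless 4-cycle has no compact right-angled polyhedron, and most of our work goes into that case.

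## 2. Results

Let $\Pi$ be the triaugmented triangular prism, the nine-vertex triangulation obtained by coning off the three quadrilaterals of a triangular prism.

Section 4 treats the face angles at the central vertex. (a) They can be made acute if and only if the link has $\Pi$ as a minor. (b) The exceptions are exactly the triangulations that can be cut along triangles and 4-cycles into tetrahedra and bipyramids (Theorem 4).

Section 5 contains the main result. (c) A triangulation without separating triangles is a link in a completely well-centered mesh if and only if it is a link in a 2-well-centered mesh, if and only if it has $\Pi$ as a minor (Theorem 11). This answers Questions 1–3 for all such triangulations.

Section 6 concerns separating triangles. (d) There is a triangulated disk that occurs in no link of a 2-well-centered mesh. Consequently the answer to Question 2 is negative in general (Theorem 13).

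Section 7 addresses Question 4. (e) In $\mathbb R^n$, a neighborhood with acute face angles at its center needs at least $3n-1$ neighbors, and $n(n+3)/2$ suffice (Proposition 14). (f) Completely well-centered neighborhoods exist for every $n$ (Proposition 15).

We do not settle Questions 1 and 3 for links with separating triangles. For those links we prove only the necessary conditions in (a) and (d).

## 3. Definitions and Notation

A *triangulation* is a simplicial 2-sphere $G$, identified with its graph. A *separating triangle* is a 3-cycle that does not bound a face. We call $G$ *flag* if it has more than four vertices and no separating triangle; it is then 4-connected. A *square* is a 4-cycle without a chord. A *bipyramid* is the suspension of a cycle. A *minor* is obtained by deletions and edge contractions.

Put the central vertex $u$ at the origin. A *star with link $G$* is a choice of vectors $v_i\in\mathbb R^3$, one for each vertex of $G$, such that the cones over the faces form a complete simplicial fan. Its tetrahedra are the simplices $[u\,v_iv_jv_k]$, where $ijk$ is a face.

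Vectors form a star if all oriented faces have positive determinant and the radial map $G\to S^2$ has degree one, since a branched covering of degree one is a homeomorphism. In particular, a small perturbation of a star is a star. A star is itself a mesh, so $G$ is a link in a well-centered mesh of a given kind exactly when it has a star of that kind. As in [16], $G$ *permits a 2-well-centered neighborhood* if it has a star with $\langle v_i,v_j\rangle>0$ on every edge.

Let $P$ be a compact hyperbolic polyhedron dual to $G$, so that its faces are indexed by the vertices of $G$. In the hyperboloid model, with Lorentz product $(\cdot,\cdot)$, let $N_i$ be the outward unit normals. Set $\eta_{ij}=-(N_i,N_j)$. For adjacent faces this is the cosine of the dihedral angle. For $y\in P$, let $d_i$ be the distance from $y$ to the plane of face $i$, and write
$$a_i=\sinh d_i=-(y,N_i),\qquad p_i=\tanh^2d_i,\qquad q_i=1-p_i=\frac1{\cosh^2d_i}.$$
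In the Klein model centered at $y$, the polyhedron is the Euclidean polytope $\{x:\langle x,n_i\rangle\le\sqrt{p_i}\}$ for certain unit vectors $n_i$, and
$$\langle n_i,n_j\rangle=\sqrt{p_ip_j}-\eta_{ij}\sqrt{q_iq_j}.\tag{1}$$
The $n_i$ generate the normal fan of this polytope, so they form a star with link $G$.

We use the following special case of Andreev's theorem.

**Theorem 1** (Andreev [2, 3]; see [12]). *Let $G$ be flag. Assign to its edges angles in $(\pi/3,\pi/2]$ whose sum along every square is less than $2\pi$. Then there is a compact hyperbolic polyhedron dual to $G$ with these dihedral angles. It is unique up to isometry and depends continuously on the angles. Its nonadjacent faces satisfy $\eta_{ij}>1$.*

## 4. Characterizing the Links That Permit a 2-Well-Centered Neighborhood

It is convenient to forget embeddedness. An *acute labeling* of $G$ is a choice of unit vectors $s_i$ such that $\langle s_i,s_j\rangle>0$ on every edge and the radial map $G\to S^2$ has nonzero degree.

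We break a triangulation into pieces in two stages, as in Davis and Okun [5]. First cut along separating triangles, closing each side with a triangle, until none remain. Then cut along squares that have at least two vertices on each side, closing each side with a new vertex of degree four. Each cut produces two smaller triangulations, and cutting a flag triangulation along a square produces flag triangulations. The process therefore ends. We call its output the *final pieces*.

**Lemma 2.** *The two triangulations produced by a cut are minors of the original. If the original has an acute labeling, so does one of them.*

*Proof.* For a triangle, both pieces are subgraphs. For a square, 4-connectivity shows that each component left by deleting the square is adjacent to all four of its vertices. Contracting one such component gives the new vertex.

Keep the labels of the old vertices. If the cut is along a square $abcd$, give both new vertices the normalized label $s_a+s_c$. This vector has positive product with $s_b$ and $s_d$. It is therefore nonzero, and so it also has positive product with $s_a$ and $s_c$. The closing faces occur in the two pieces with opposite orientations. Hence the two degrees add up to the original degree, and one of them is nonzero. ∎

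The next lemma is close to Barnette's generation theorem for the dual polytopes [4]. We give a direct proof. Seen from a vertex of degree five, $\Pi$ consists of that vertex, the pentagon around it, and a triangle. The three vertices of the triangle are joined to three consecutive arcs of the pentagon, of lengths $2,2,1$.

**Lemma 3.** *Let $H$ be flag and not a bipyramid. Suppose every square of $H$ has a single vertex on one of its sides. Then $\Pi$ is a minor of $H$.*

*Proof.* Since $H$ is not the octahedron, it has a vertex $v$ of degree $d\ge5$. The link $C$ of $v$ has no chords. For a vertex $t\notin C\cup\{v\}$, let $C_t$ be the set of its neighbors on $C$.

If $p,q\in C_t$ are nonadjacent, then $vptq$ is a square. The single vertex on one of its sides lies in $C_t$ and is adjacent to both $p$ and $q$. Thus a nonempty $C_t$ induces a subgraph of $C$ of diameter at most two. This subgraph is either a path with at most three vertices or an entire pentagon. The second case would make $H$ a bipyramid.

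The neighbors of a vertex $p\in C$ outside $C\cup\{v\}$ form a nonempty path. The paths of consecutive vertices of $C$ share an endpoint, so together they form a closed walk $W$. Each $C_t$ is a path, and each of its edges spans a face with $t$. Hence $t$ occurs at most once in $W$. Give $t$ the weight $0$, $1$ or $2$, equal to the number of edges in $C_t$. The weights sum to $d\ge5$, so $W$ has at least three vertices and is a cycle.

We can divide $W$ into three arcs of weights at least $2,2,1$. This is clear if all nonzero weights equal one. If some weight is two and $d\ge6$, use that vertex as the first arc and end the second arc as soon as its weight reaches two. In the remaining cases the nonzero weights are cyclically $(2,2,1)$ or $(2,1,1,1)$, and the division is evident.

Contract the three arcs. Contract edges of $C$ until the weights are exactly $2,2,1$, and delete all vertices outside $\{v\}\cup C\cup W$. The result is $\Pi$. ∎

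**Theorem 4** (Minor Condition). *For any triangulation $G$, the following are equivalent.*

1. *$G$ permits a 2-well-centered neighborhood.*
2. *$G$ has an acute labeling.*
3. *Some final piece of $G$ is neither a tetrahedron nor a bipyramid.*
4. *$\Pi$ is a minor of $G$.*

*Proof.* That 1 implies 2 is immediate. Assume 2. By Lemma 2, some final piece has an acute labeling. In a tetrahedron, one label has positive product with all the labels. In a bipyramid, the sum of the labels of the two poles has this property. In either case the radial map is not onto. This proves 3, and Lemmas 2 and 3 then give 4.

We prove that 4 implies 1 by induction on the number of vertices. For $\Pi$ itself, take the prism vertices $(\cos\phi,\sin\phi,\pm\sqrt3/2)$ with $\phi=0,2\pi/3,4\pi/3$. Take the other three vertices to be $(\cos\phi,\sin\phi,0)$ with $\phi=\pi/3,\pi,5\pi/3$. The products along edges are $1/4$ and $1/2$.

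Suppose $G$ has more than nine vertices. We first find an edge $e$, lying in no separating triangle, such that $G/e$ still has $\Pi$ as a minor.

If $G$ is flag, partition its vertices into nine connected sets that contract to $\Pi$, and take $e$ inside one of them. Otherwise, cut $G$ along a separating triangle. Because $\Pi$ is 4-connected, it is a minor of one of the two pieces. On the other side, choose an innermost separating triangle, possibly the original one, and let $e$ have an endpoint strictly inside it. Then $e$ lies in no separating triangle, and $G/e$ contains the first piece.

By induction, the triangulation $G/e$ has a star with acute face angles at $u$. Project it to the unit sphere. Write $e=ww'$, with incident faces $ww'p$ and $ww'q$. At the contracted vertex, the arcs to $p$ and $q$ bound two sectors, one of which belongs to $w'$. Leave $w$ in place and move $w'$ a short distance along the bisector of that sector. The two new triangles are positively oriented. The other orientations, the degree, and the positivity of the products are preserved. ∎

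**Corollary 5.** *Every link in a 2-well-centered tetrahedral mesh has $\Pi$ as a minor. In particular, $\Pi$ is the only possible link with at most nine vertices.*

Condition 3 can be checked in polynomial time by listing the 3-cycles and 4-cycles.

## 5. Local Combinatorial Properties of Completely Well-Centered Meshes

Given $P$ and $y\in P$, center the Klein model at $y$. Let
$$v_i=\sqrt{p_i}\,n_i$$
be the foot of the perpendicular from $y$ to the plane of face $i$. If $y$ is interior, the feet form a star. By (1), for adjacent faces,
$$|v_i|^2=p_i,\qquad \langle v_i,v_j\rangle=p_ip_j-e_{ij}q_iq_j,\qquad 0\le e_{ij}\le\eta_{ij}\cosh d_i\cosh d_j,\tag{2}$$
where $e_{ij}=\eta_{ij}\sqrt{p_ip_j/(q_iq_j)}$. The following test remains valid however small the $q_i$ are.

**Lemma 6** (Foot Condition). *Let $123$ be a face of $G$, and let $T=a_1^2+a_2^2+a_3^2$. Suppose $p_1,p_2,p_3\ge p_0>0$. The tetrahedron $[u\,v_1v_2v_3]$ is completely well-centered in each of these cases:*

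1. *$e_{12}=e_{23}=e_{31}=0$ and $T>1$;*
2. *$e_{12},e_{23},e_{31}\le p_0^2/10$ and $T\ge2$.*

*Proof.* For distinct $i,j,k$, formula (2) gives
$$\langle v_i,v_j\rangle=p_ip_j-e_{ij}q_iq_j>0,$$
$$\langle -v_i,v_j-v_i\rangle=p_iq_j+e_{ij}q_iq_j>0,$$
$$\langle v_j-v_i,v_k-v_i\rangle=q_ip_jp_k+(p_i-e_{jk})q_jq_k+e_{ij}q_iq_j+e_{ik}q_iq_k>0.$$
Thus all four triangles are acute.

Write the circumcenter as $\sum\lambda_jv_j$. It is determined by the equations $\sum_j\lambda_j\langle v_i,v_j\rangle=p_i/2$. With $\mu_j=q_j\lambda_j$ and $s=\frac12-\sum p_j\lambda_j$, these become
$$\mu_i-\frac{q_i}{p_i}\sum_{j\ne i}e_{ij}\mu_j=s.$$
The matrix subtracted from the identity is nonnegative and has row sums at most $1/5$. Hence $\mu_i=sm_i$ with $1\le m_i\le5/4$, and $m_i=1$ in case 1. Since $p_j/q_j=a_j^2$, the definition of $s$ gives
$$\tfrac12=s\Bigl(1+\sum a_j^2m_j\Bigr).$$
So $s>0$, and all $\lambda_j>0$. The barycentric coordinate of $u$ is
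$$1-\sum\lambda_j=s\Bigl(2+\sum a_j^2m_j-\sum m_j\Bigr).$$
This equals $s(T-1)$ in case 1 and is at least $s(T-7/4)$ in case 2. ∎

When there are no squares, a right-angled polyhedron is available. Only the choice of $y$ needs care.

**Proposition 7.** *A flag triangulation without squares has a completely well-centered star.*

*Proof.* Let $P$ be the right-angled polyhedron given by Theorem 1. First take $y$ to be a vertex of $P$, on faces $1,2,3$. Then $n_1,n_2,n_3$ are orthonormal. Call a face $l$ *far* if $a_l>1$.

If a face $l\notin\{1,2,3\}$ is not adjacent to $i\in\{1,2,3\}$, then (1) gives $\langle n_i,n_l\rangle<-\sqrt{q_l}$. If this happens for two values of $i$, then $q_l<1/2$, so $l$ is far.

Since $G$ is flag, this leaves only three more faces $1',2',3'$, where $i'$ is adjacent to the two members of $\{1,2,3\}$ other than $i$. We have $n_{i'}=-n_i$. These three faces are pairwise nonadjacent: an edge $1'2'$, for example, would give the square $1'\,2\,1\,2'$. By (1), $a_{i'}a_{j'}>1$ for $i\ne j$. So two of the three are far, say $1'$ and $2'$.

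A face of $G$ with no far vertex is therefore $123$ or $123'$. In particular, $T>1$ for every face of $G$ that does not contain the vertex $1$. This remains true when we move $y$ slightly into the relative interior of face $1$ of $P$. Now $p_1=0$, and all other $p_i$ are positive. By Lemma 6, the tetrahedra not involving the vertex $1$ are completely well-centered.

The neighbors $j$ of $1$ satisfy $v_j\perp n_1$. For small $t>0$, put $v_1=tn_1$, and add $tn_1/2$ to each of these $v_j$. This gives a star, and the tetrahedra already treated remain completely well-centered.

Each remaining tetrahedron $[u\,v_1v_jv_k]$ is symmetric about the perpendicular bisector of $[u\,v_1]$. Its section by that plane is a triangle independent of $t$ up to translation, and this triangle is acute by (2). Two faces of the tetrahedron converge to this triangle as $t\to0$. The other two are isosceles with small apex angle. The circumcenter lies in the plane of symmetry and converges to the circumcenter of the section. Hence the tetrahedron is completely well-centered for small $t$. ∎

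If $G$ has a square, some dihedral angles must be acute. Lemma 6 tolerates this only if $\eta_{ij}$ is small compared with $1/(\cosh d_i\cosh d_j)$. However, decreasing the $\eta_{ij}$ can make the distances $d_i$ grow. We will choose the angles and the point $y$ simultaneously. The acute labeling is used to keep $y$ away from the boundary. Fix $\delta=1/10$.

**Lemma 8.** *Let $(s_i)$ be an acute labeling of $G$ with no two labels antipodal, and let $P$ be as in Theorem 1. Define*
$$\Phi(y)=\sum_i\max\{0,\delta-a_i(y)\}\,s_i .$$
*Then $\Phi(y)=0$ only if $a_i(y)\ge\delta$ for all $i$. Moreover, $\Phi/|\Phi|$ has nonzero degree on $\partial P$.*

*Proof.* Let $I=\{i:a_i(y)<\delta\}$, and suppose $I\ne\emptyset$. By (1), distinct $i,j\in I$ satisfy $\langle n_i,n_j\rangle<0.01$. If they are nonadjacent, they satisfy $\langle n_i,n_j\rangle<-0.98$. Thus no member of $I$ has two nonneighbors in $I$, since their normals would be nearly equal.

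It follows that $I$ splits into blocks of size one or two, with vertices in different blocks adjacent. Each block contributes a nonzero vector to $\Phi(y)$. The contributions of different blocks have positive inner product. Hence $\Phi(y)\ne0$.

The same argument applies with any smaller positive number in place of $\delta$, so decreasing $\delta$ gives a homotopy on $\partial P$. For sufficiently small values, the faces in $I$ have a common point. The normalized coefficients then define the canonical map from $\partial P$ to the nerve $G$ of its covering by faces, which is a homotopy equivalence. The degree is therefore that of the labeling, up to sign. ∎

The last part of the next proof adapts Thurston's analysis of degenerating circle patterns [13].

**Proposition 9** (Adapted Angles). *Let $G$ be flag and have an acute labeling, and let $0<\kappa<1/10$. There are a polyhedron $P$ as in Theorem 1 and a point $y\in P$ such that $a_i(y)\ge\delta$ for all $i$ and, on every edge,*
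$$0<\eta_{ij}\le\frac{2\kappa}{\cosh d_i(y)\cosh d_j(y)}.$$

*Proof.* Perturb the labeling so that no two labels are antipodal. Let $E$ be the edge set of $G$, let $0<\tau<1/10$, and put $Q=[\tau/2,1/4]^E$. For $\eta\in Q$, Theorem 1 gives a polyhedron $P(\eta)$ with dihedral cosines $\eta$. We position it continuously in the Klein model. Radial rescaling from the Euclidean centroid identifies
$$\Omega=\{(\eta,y):\eta\in Q,\ y\in P(\eta)\}$$
with the product of $Q$ and a 3-ball. Define
$$\Psi_{ij}(\eta,y)=\tau+\kappa\sqrt{q_iq_j}\qquad(ij\in E).$$
This map takes values in the interior of $Q$.

Consider the map $(\eta-\Psi,\Phi):\Omega\to\mathbb R^E\times\mathbb R^3$. Deform $\Psi$ linearly to the center $\eta^*$ of $Q$. Then deform the argument $\eta$ of $\Phi$ to $\eta^*$, using the product identification. No zero occurs on $\partial\Omega$: the first component is nonzero when $\eta\in\partial Q$, and the second is nonzero when $y\in\partial P(\eta)$. The result is a product map, whose degree is nonzero by Lemma 8.

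The original map therefore has a zero. At that zero,
$$a_i\ge\delta\quad\text{for all }i,\qquad \eta_{ij}=\tau+\kappa\sqrt{q_iq_j}\quad\text{for all }ij\in E.\tag{3}$$

Center the Klein model at $y$ and let $\tau\to0$. Along a subsequence, all the $n_i$, all the $p_i$, and all the $\eta_{ij}$ on edges converge. It suffices to show that every limiting $q_i$ is positive. Then $\tau\le\kappa\sqrt{q_iq_j}$ on all edges for small $\tau$, and (3) gives the proposition.

From now on the symbols denote limits. The caps
$$D_i=\{x\in S^2:\langle x,n_i\rangle\ge\sqrt{p_i}\}$$
cover the sphere, because the polyhedra are compact. Each is smaller than a hemisphere, by (3).

Suppose some $q_i$ vanishes. Let $A$ be a component of the subgraph induced by $\{i:q_i=0\}$, and let $B$ be the set of its neighbors outside $A$. By (1), the $n_i$ with $i\in A$ all equal one point $x$. Also by (1), for $j\in B$,
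$$n_j=\sqrt{p_j}\,x+\sqrt{q_j}\,\xi_j,\qquad q_j>0,$$
where $\xi_j$ is a unit vector in the plane $x^\perp$. For distinct $j,k\in B$, formula (1) gives
$$\langle\xi_j,\xi_k\rangle=\begin{cases}-\kappa\sqrt{q_jq_k}&\text{if }j,k\text{ are adjacent},\\-1&\text{otherwise.}\end{cases}$$
So the angle between $\xi_j$ and $\xi_k$ is either $\pi$ or lies in $(\pi/2,2\pi/3)$.

Three vectors in a plane with pairwise obtuse angles have angle sum $2\pi$. Our possible values give a sum below $2\pi$ if none is $\pi$, and above $2\pi$ otherwise. Hence $|B|\le2$.

Since $G$ is 3-connected, $A\cup B$ contains every vertex. The sphere is then covered by one point and at most two caps smaller than hemispheres. This is impossible. ∎

It remains to ensure $T\ge2$. A square helps here, because it forces the polyhedron to be long.

**Lemma 10.** *Suppose $G$ has a square, and let $R>0$. If $\kappa$ is sufficiently small, the polyhedron of Proposition 9 contains a point at distance $R$ from $y$.*

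*Proof.* Otherwise there is a sequence with $\kappa\to0$ whose polyhedra lie in the ball of radius $R$ about a fixed $y$. The normals $N_i$ are bounded, so we may assume that they converge. In the limit, $(y,N_i)\le-\delta$. Adjacent faces have $(N_i,N_j)=0$, and nonadjacent faces have $(N_i,N_j)\le-1$.

For a square $1234$, put $X=N_1+N_3$ and $X'=N_2+N_4$. Neither is spacelike, both have negative product with $y$, and $(X,X')=0$. Hence $X$ is a future-pointing null vector. Thus $(N_1,N_3)=-1$, and $(X,N_i)\le0$ for all $i$.

Every point $y+tX$ with $t\ge0$ therefore satisfies all the limiting face inequalities strictly. After normalization, these points form a geodesic ray from $y$. A point on this ray at distance greater than $R$ belongs to all late polyhedra of the sequence, a contradiction. ∎

**Theorem 11.** *For a triangulation $G$ without separating triangles, the following are equivalent.*

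1. *$G$ is a vertex link in a completely well-centered tetrahedral mesh.*
2. *$G$ is a vertex link in a 2-well-centered tetrahedral mesh.*
3. *$G$ permits a 2-well-centered neighborhood.*
4. *$\Pi$ is a minor of $G$.*

*Proof.* Clearly 1 implies 2 and 2 implies 3. Theorem 4 shows that 3 implies 4. Assume 4. Then $G$ is flag and has an acute labeling. By Proposition 7, we may suppose that it has a square.

Let $F$ be the number of faces of $G$, and put $L=4F+1$. For small $\kappa$, take $P$ and $y$ from Proposition 9. By Lemma 10, there is $y'\in P$ at distance $L+1$ from $y$.

The polyhedron has $F$ vertices, and a ball of radius $2$ meets the segment $yy'$ in length at most $4$. So there is a point $o$ of the segment, at distance $t\le L$ from $y$, whose distance from every vertex of $P$ is at least $2$. We check case 2 of Lemma 6 for the feet from $o$.

First, each $a_i$ is the restriction of a linear function and is nonnegative at $y'$. Hence
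$$a_i(o)\ge\frac{\sinh(L+1-t)}{\sinh(L+1)}\,a_i(y)\ge\frac{\delta\sinh1}{\sinh(L+1)}.$$
Thus $p_i(o)\ge p_0>0$, with $p_0$ independent of $\kappa$.

Second, $\cosh d_i(o)\le e^L\cosh d_i(y)$. By (2) and Proposition 9, $e_{ij}(o)\le2\kappa e^{2L}$. This is at most $p_0^2/10$ for small $\kappa$.

Finally, let $z$ be the vertex of $P$ on faces $i,j,k$, at distance $D\ge2$ from $o$. Write $o=z\cosh D+\xi\sinh D$, where $\xi$ is a unit tangent vector at $z$. The Gram matrix of $N_i,N_j,N_k$ has diagonal entries $1$ and off-diagonal entries of size at most $1/4$. Its eigenvalues are therefore at least $1/2$, and
$$T=\sinh^2D\sum_{l\in\{i,j,k\}}(\xi,N_l)^2\ge\tfrac12\sinh^22>2.$$

The feet from $o$ form a completely well-centered star with link $G$. ∎

## 6. Local Combinatorial Properties of Links with Separating Triangles

Inserting a vertex of degree three into a face does not affect whether a triangulation permits a 2-well-centered neighborhood [16]. If the outer triangles must also be acute, however, the face receiving the vertex has to be large.

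**Lemma 12.** *In a 2-well-centered star, let $x$ be a link vertex of degree three. Then some neighbor $b$ of $x$ in the link satisfies $\angle xub>35^\circ$.*

*Proof.* For each link neighbor $b$ of $x$, put $\alpha_b=\angle xub$ and $\beta_b=\angle uxb$. Since the triangle $[uxb]$ is acute, $\tan\alpha_b>\cot\beta_b>0$.

One of the three dihedral angles along $[ux]$, say the one between $b$ and $c$, has size $\phi\in[2\pi/3,\pi)$. Acuteness of $\angle bxc$ gives
$$\cos\beta_b\cos\beta_c+\sin\beta_b\sin\beta_c\cos\phi>0.$$
Hence $\tan\beta_b\tan\beta_c<2$, and so $\tan\alpha_b\tan\alpha_c>1/2$. One of $\alpha_b,\alpha_c$ exceeds $\arctan(1/\sqrt2)>35^\circ$. ∎

Having many faces does not by itself force a face of small diameter, since the faces could all be long and thin. To force one, we use Tutte's 3-connected cubic planar graph on 46 vertices with no Hamiltonian cycle [14].

**Theorem 13.** *There is a triangulated disk bounded by a triangle that occurs in no vertex link of a 2-well-centered tetrahedral mesh. Consequently, some triangulations permit a 2-well-centered neighborhood but are not links in any 2-well-centered mesh.*

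*Proof.* Remove one face from the triangulation dual to Tutte's graph. This leaves a disk $D$ with 45 triangles. Let $D_0$ be a single triangle, and obtain $D_{k+1}$ by replacing each triangle of $D$ by a copy of $D_k$.

Suppose a convex spherical triangle is geodesically triangulated as $D$. A great circle avoiding the vertices misses at least one of the 45 triangles. Indeed, it meets each convex triangle in at most one arc. If it met all 45, the order in which it visits them, together with the removed face, would give a Hamiltonian cycle in Tutte's graph. By induction, such a circle meets at most $44^k$ of the $45^k$ triangles in a convex copy of $D_k$.

Fix $M$ great circles that cut the sphere into cells of diameter less than $35^\circ$. Choose $k$ with $M\,44^k<45^k$. Let $D^*$ be $D_{k+1}$ with a vertex of degree three inserted into every triangle.

Suppose $D^*$ occurs in the link of a 2-well-centered star, and project the link to the unit sphere. Its edges are shorter than $\pi/2$. So each 3-cycle bounds a convex triangle on one side and a region of area greater than $2\pi$ on the other. At most one of the 45 copies of $D_k$ can be such a large region. Choose a convex copy.

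Rotate the family of $M$ circles so that it avoids all vertices. Some triangle of the chosen copy meets none of the circles, and therefore has diameter less than $35^\circ$. The vertex inserted into that triangle contradicts Lemma 12.

For the last assertion, replace a face of $\Pi$ by $D^*$ and apply Theorem 4. ∎

## 7. Applications to Higher Dimensions

In $\mathbb R^n$, a neighborhood with acute face angles at its center corresponds to a complete simplicial fan in which adjacent rays have positive inner product. Call such a fan *acute*. The first assertion below extends the degree bound of [16]. The construction uses the description of the associahedron by stellar subdivisions, due to Lee [9].

**Proposition 14.** *Let $n\ge2$. In an acute fan in $\mathbb R^n$, every open halfspace bounded by a linear hyperplane contains at least $n$ rays. Hence every ray has at least $n$ nonneighbors, and there are at least $3n-1$ rays. There is an acute fan with $n(n+3)/2$ rays.*

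*Proof.* Let $x\ne0$ lie in the bounding hyperplane. Some cone contains both $x$ and points of the open halfspace. That cone has a generator $w$ in the halfspace, and acuteness gives $\langle w,x\rangle>0$. Thus the projections of the rays in the halfspace positively span the hyperplane. There are at least $n$ of them.

Applying this to the halfspace opposite a ray gives the bound on nonneighbors. Applying it to both sides of a hyperplane through $n-1$ rays gives the bound $3n-1$.

For the construction, take the Laplacian matrix of the complete graph on $\{1,\dots,n+1\}$ with weight $1$ on consecutive pairs and weight $-\varepsilon$ on all other pairs. For small $\varepsilon>0$, it is positive semidefinite, with kernel spanned by $(1,\dots,1)$. It is therefore the Gram matrix of vectors $u_1,\dots,u_{n+1}$ that generate a complete simplicial fan in $\mathbb R^n$. They satisfy $\langle u_i,u_j\rangle>0$ whenever $|i-j|\ge2$.

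For each proper interval $I\subset\{1,\dots,n+1\}$, choose $u_I$ in the relative interior of the cone on $\{u_i:i\in I\}$, with $\langle u_I,u_i\rangle>0$ for all $i\in I$. A small perturbation of the shortest vector in their convex hull will do. Subdivide stellarly at the $u_I$ in order of decreasing $|I|$. The resulting fan has $\binom{n+2}2-1=n(n+3)/2$ rays.

If $I$ and $J$ are nested, or are separated by at least one index, then $\langle u_I,u_J\rangle>0$. Otherwise $K=I\cup J$ is a larger interval. Until $I$ or $J$ is treated, any cone containing both $u_I$ and $u_J$ has all the $u_i$, $i\in K$, as generators. No such cone exists after $K$ is treated, and none ever exists if $K$ is the whole index set. So $u_I$ and $u_J$ are not adjacent. ∎

The lack of symmetry is essential. A centrally symmetric acute fan descends to a triangulation of $\mathbb{RP}^{n-1}$, as in Adiprasito, Avvakumov and Karasev [1]. By a theorem of Frick, Hosseini, Myzelev, Narnapatti and Vasileuski [6], such a triangulation has $\exp(\Omega(\sqrt n))$ vertices.

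The question in [16] about completely well-centered neighborhoods is answered by the classical Coxeter triangulation of type $\widetilde A_n$. We include the short verification.

**Proposition 15.** *For every $n$, there is a completely well-centered vertex neighborhood in $\mathbb R^n$.*

*Proof.* For each proper subset $S\subset\{0,\dots,n\}$, let $v_S$ be the orthogonal projection of its indicator vector to the hyperplane $\sum x_i=0$. The simplices spanned by chains of subsets form a neighborhood of $v_\emptyset=0$.

Consider a chain $S_0\subset\dots\subset S_k$, and put $\theta_j=|S_j|/(n+1)$. Let $g$ be the 1-periodic function equal to $t(1-t)$ on $[0,1]$. Then
$$|v_{S_i}-v_{S_j}|^2=(n+1)\,g(\theta_j-\theta_i).$$
Set $\theta_{-1}=\theta_k-1$ and $\theta_{k+1}=\theta_0+1$, and put $\lambda_j=(\theta_{j+1}-\theta_{j-1})/2$. These numbers are positive and sum to one. The error formula for the trapezoidal rule gives
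$$\sum_{j=0}^k\lambda_j\,g(\theta_j-\theta_i)=\frac16-\frac16\sum_{j=0}^k(\theta_{j+1}-\theta_j)^3,$$
which is independent of $i$. Hence $\sum\lambda_jv_{S_j}$ is equidistant from the vertices. It is the circumcenter, and it is interior. ∎

## 8. Conclusions

A single graph decides whether the face angles at an interior vertex of a tetrahedral mesh can be made acute. For links without separating triangles, it also decides whether the whole neighborhood can be made completely well-centered. In that class, requiring acute outer triangles and interior circumcenters adds no combinatorial restriction.

Several questions remain. Which links with separating triangles occur in 2-well-centered meshes, and do the same links occur in completely well-centered ones? Hamiltonian cycles enter the proof of Theorem 13, so it is natural to ask whether recognizing these links is NP-hard. In higher dimensions, is $n(n+3)/2$ the least number of rays of an acute fan? It is for $n=2$ and $n=3$. Can a completely well-centered neighborhood have polynomially many vertices?
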